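\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\rm\alph{enumi})}

\begin{document}

\title[Optimal Growth Rates for Differentiable Semigroups]
{Optimal Growth Rates for Differentiable Semigroups under Arbitrary Resolvent Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large $\|AT(t)\|$ can be as $t\downarrow0$ when the generator $A$ of a $C_0$-semigroup $(T(t))_{t\ge0}$ satisfies $\|(i\eta-A)^{-1}\|\le 1/M(|\eta|)$ for large $|\eta|$, where $M$ is any non-decreasing function with $M(s)=o(s)$. First, we find the worst possible rate for Banach space semigroups, up to a multiplicative constant. Next, we give an estimate in terms of Fourier type and show that the logarithmic loss in Wakaiki's estimate occurs on every $\ell^p$ with $1<p<\infty$ and $p\ne2$. Finally, we prove that the rate known for normal semigroups is an upper bound for all contraction semigroups on Hilbert spaces. For general Hilbert space semigroups it is an upper bound up to an iterated-logarithm factor, and no smaller power of this factor suffices.
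\end{abstract}

\subjclass[2020]{Primary 47D06; Secondary 34G10, 35B65}
\keywords{$C_0$-semigroup, Differentiability, Rate of growth, Resolvent, Fourier type}
\maketitle

\section{Introduction}
A $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, with generator $A$, is \emph{immediately differentiable} if $T(t)X\subset D(A)$ for every $t>0$. The strength of this smoothing is measured by the growth of $\|AT(t)\|$ as $t\downarrow0$. We ask what can be said about this growth if
\begin{equation}\label{R}
i\eta\in\varrho(A)\quad\text{and}\quad \|R(i\eta,A)\|\le\frac1{M(|\eta|)}\qquad\text{for all $|\eta|\ge b$}.
\end{equation}
Throughout the paper, $b>0$ and $M\colon[b,\infty)\to(0,\infty)$ is non-decreasing. By a result of Pazy \cite[Corollary~2.4.10]{Pazy}, condition \eqref{R} implies immediate differentiability when $\log s=o(M(s))$.

For $M(s)\asymp s^\alpha$ with $0<\alpha<1$, Crandall and Pazy \cite{CP} obtained $\|AT(t)\|=O(t^{1-2/\alpha})$. This was improved to $O(t^{-1/\alpha-\varepsilon})$ in \cite{EEE}, and to $O(t^{-1/\alpha})$ on Hilbert spaces in \cite{W1}. More general functions were treated by Wakaiki \cite{W2} in terms of
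\[
M_{\log}(s)\coloneqq\frac{M(s)}{\log(s/M(s))}\qquad\text{and}\qquad
M_{\inf}(s)\coloneqq\inf_{\lambda>1}\frac{M(\lambda s)}{\log\lambda}.
\]
Suppose that $M$ is continuous and has positive increase. If $M(s)=o(s)$ and $M_{\log}$ is eventually non-decreasing, then \cite[Theorem~3.1]{W2} gives
\begin{equation}\label{W}
\|AT(t)\|=O\left(M_{\log}^{-1}\left(\frac1{ct}\right)\right)\qquad\text{as $t\downarrow0$}
\end{equation}
for some $c\in(0,1)$. On Hilbert spaces, \cite[Theorem~5.1]{W2} gives $O(M^{-1}(1/t))$. Without positive increase, the rate $M_{\inf}^{-1}(1/t)$ is identified in \cite[Theorem~7.1]{W2}, but only for semigroups of quasi-multiplication type, such as normal semigroups. These results do not decide whether the logarithm in \eqref{W} is needed, and they give no upper bound for general semigroups when $M$ grows more slowly than every power.

In this paper, we settle the first question and remove the assumption of positive increase. Define
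\[
h_t(s)\coloneqq\frac{s}{M(s)}\sqrt{1+tM(s)}\,e^{-tM(s)},\qquad
\Psi(t)\coloneqq\int_b^\infty\min\{1,h_t(s)\}\,ds,
\]
and, for $0\le\gamma\le1$,
\[
\Phi_\gamma(t)\coloneqq\sup_{s\ge b}\,s\min\left\{1,\left(\frac{s}{M(s)}\right)^\gamma e^{-tM(s)}\right\}.
\]
These quantities are finite for all $t>0$ if $\log s=o(M(s))$.

Theorem~\ref{thm:B} states that \eqref{R} alone implies
\[
\|AT(t)\|=O(\Psi(t))\qquad\text{as $t\downarrow0$},
\]
and that for every $M$ with $M(s)=o(s)$, some contraction semigroup satisfying \eqref{R} has $\|AT(t)\|\asymp\Psi(t)$. Thus $\Psi$ is the optimal rate on Banach spaces. Under the hypotheses of \eqref{W}, it is comparable to $M_{\log}^{-1}(1/t)$.

If $X$ has Fourier type $p$ and $\gamma=2/p-1$, then Theorem~\ref{thm:F} gives $\|AT(t)\|=O(\Phi_\gamma(ct))$ for every $c<1$. It also provides a semigroup on $\ell^p$ for which the reverse estimate holds for every $c>1$. In particular, for $M(s)=s^\alpha$ with $0<\alpha<1$, the rate $(|\log t|/t)^{1/\alpha}$ is attained on each $\ell^p$ with $1<p<\infty$ and $p\neq2$. We also obtain the best constant in Pazy's criterion for eventual differentiability.

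On Hilbert spaces the natural candidate is the rate of normal semigroups, $\Phi_0(t)=M_{\inf}^{-1}(1/t)$. In Theorem~\ref{thm:H}, we prove that
\begin{equation}\label{Hintro}
\|AT(t)\|=O\left(M_{\inf}^{-1}\left(\frac1t\right)\right)\qquad\text{as $t\downarrow0$}
\end{equation}
for every semigroup that is quasi-contractive in an equivalent Hilbert norm. For arbitrary Hilbert space semigroups, \eqref{Hintro} holds up to an explicit factor $L(t)$ of iterated-logarithm size. This factor is bounded for functions of positive increase and for $M(s)=(\log s)^\beta$ with $\beta>1$. Theorem~\ref{thm:N} shows that \eqref{Hintro} is false in general, and that $L(t)$ cannot be replaced by $L(t)^\alpha$ with $\alpha<1$. For Fourier type $1<p<2$ and $M$ without positive increase, we do not decide the endpoint $c=1$.

The problem parallels that of the decay of $\|T(t)A^{-1}\|$ as $t\to\infty$; see \cite{BT,CS,DS,RSS}. From \cite{CS,W2} we take the smooth splitting of frequencies and repeated integration by parts. Shift semigroups were used to prove optimality of decay rates in \cite{BT,DS}, and our Banach space example combines a supremum norm with weighted $L^1$-norms, as in \cite{GVW}. The exponent $2/p-1$ is that of the stability theorem of Weis and Wrobel \cite{WW}. On Hilbert spaces we use square integrals of resolvents, as in \cite{Gomilko,SF,W1}. The idea of squaring the resolvent inequality in order to reach an exact exponential rate comes from Wei \cite{Wei} and Helffer and Sj\"ostrand \cite{HS}, who treat bounds independent of the frequency. Conditional bases are a classical source of counterexamples; see \cite{BC}.

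Section~\ref{sec:P} contains preliminary material. Banach spaces, spaces with Fourier type, and Hilbert spaces are treated in Sections~\ref{sec:B}, \ref{sec:F}, and \ref{sec:H}, respectively. The counterexample to \eqref{Hintro} is constructed in Section~\ref{sec:N}.

\paragraph{Notation}
All spaces are complex and non-zero. We write $\varrho(A)$ for the resolvent set, $R(z,A)\coloneqq(z-A)^{-1}$, and $\mathcal Fu(\eta)\coloneqq\int e^{-i\eta\tau}u(\tau)\,d\tau$. Functions on $\mathbb R_+\coloneqq[0,\infty)$ are extended by zero. We set $\|AT(t)\|\coloneqq\infty$ if $T(t)X\not\subset D(A)$. For a function $N$ on a half-line, $N^{-1}(y)\coloneqq\inf\{s:N(s)\ge y\}$. The notation $f\lesssim g$ means $f\le Cg$, where $C$ is independent of the time, the vectors, and the running indices and frequencies. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\section{Preliminaries}\label{sec:P}
\subsection{Rate functions}
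If \eqref{R} holds and $x\in D(A)$ is a unit vector, then $M(s)\le\|(is-A)x\|\le s+\|Ax\|$. We may therefore always assume that $M(s)\lesssim s$. Recall from \cite{RSS} that $M$ has \emph{positive increase} if there is $\alpha>0$ such that $M(\lambda s)\gtrsim\lambda^\alpha M(s)$ for $\lambda\ge1$ and large $s$.

\begin{lemma}\label{lem:rates}
The following statements hold:
\begin{enumerate}
\item $t\Psi(t)\gtrsim1$ and $t\Phi_\gamma(t)\gtrsim1$ for $0<t\le1$. Moreover,
\begin{equation}\label{point}
s\min\{1,h_t(s)\}\le4\Psi(t)\qquad\text{for all $s\ge2b$}.
\end{equation}
\item $M_{\inf}^{-1}(1/t)=\max\{b,\Phi_0(t)\}$.
\item Let $M$ be continuous and have positive increase, and let $c>0$. Then $\Phi_0(ct)\asymp M^{-1}(1/t)$ as $t\downarrow0$. If also $M(s)=o(s)$ and $0<\gamma\le1$, then
\[
\Psi(t)\asymp\Phi_\gamma(ct)\asymp M_{\log}^{-1}(1/t)\qquad\text{as $t\downarrow0$},
\]
where $M_{\log}$ is considered on a half-line on which $M(s)\le s/e$.
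\end{enumerate}
\end{lemma}
\begin{proof}
a) On $[b/t,2b/t]$ we have $tM(s)\lesssim1$ and $s/M(s)\gtrsim1$, which gives the lower bounds. Since $h_t(s)/s$ is non-increasing, $h_t\ge h_t(s)/2$ on $[s/2,s]$. This gives \eqref{point}.

b) For $r\ge b$, each of the inequalities $M_{\inf}(r)\ge1/t$ and $\Phi_0(t)\le r$ says that $tM(s)\ge\log(s/r)$ for all $s>r$.

c) For the second assertion, put $\theta(s)\coloneqq\log(s/M(s))\ge1$ and $N\coloneqq M/\theta$. Since $\theta(\lambda s)\le\theta(s)(1+\log\lambda)$, we have $N(\lambda s)\gtrsim\lambda^{\alpha/2}N(s)$ for $\lambda\ge1$ and large $s$. Let $t$ be small and $r\coloneqq N^{-1}(1/t)$, so that $tN(r)=1$.

If $s=\lambda r$, then $tM(s)\gtrsim\lambda^{\alpha/2}\theta(s)$. Hence $h_t(s)$ and $e^{\gamma\theta(s)-ctM(s)}$ are at most $\lambda^{-2}$ once $\lambda$ exceeds a fixed constant. This gives $\Psi(t)\lesssim r$ and $\Phi_\gamma(ct)\lesssim r$. If $s=r/\lambda$ with $\lambda$ large and fixed, then $tM(s)\lesssim\lambda^{-\alpha/2}\theta(s)$, so both expressions are at least $1$. With \eqref{point}, this gives the reverse estimates.

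For the first assertion, the same argument with $\theta\equiv1$ and $\gamma=0$ gives $\Phi_0(ct)\lesssim r$, and $\Phi_0(ct)\ge re^{-c}$ is immediate.
\end{proof}

\subsection{Rescaling}\label{sec:scale}
The following notation is used in the proofs of all upper bounds. Assume \eqref{R}, and fix $K,\kappa\ge1$ such that $\|T(t)\|\le Ke^{(\kappa-1)t}$ for $t\ge0$. Given $t\in(0,1]$, set
\[
B\coloneqq tA-\kappa,\quad S(\tau)\coloneqq e^{-\kappa\tau}T(t\tau),\quad
R(z)\coloneqq R(z,B),\quad m(s)\coloneqq tM(s/t).
\]
Then $B$ generates $(S(\tau))_{\tau\ge0}$, $\|S(\tau)\|\le Ke^{-\tau}$, $m(s)\lesssim s$, and
\begin{equation}\label{RB}
\|R(i\eta)\|\le\frac1{m(|\eta|)-\kappa}\qquad\text{if $|\eta|\ge b$ and $m(|\eta|)>\kappa$}.
\end{equation}
The operator $tAT(t)=e^\kappa(B+\kappa)S(1)$ is closed. Hence, to prove $t\|AT(t)\|\lesssim\Lambda$ for some $\Lambda\ge1$, it suffices to show that
\begin{equation}\label{goal}
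\|BS(1)x\|\lesssim\Lambda\|x\|\qquad\text{for all $x\in D(B^3)$}.
\end{equation}
For such $x$ we have
\begin{equation}\label{smooth}
R(z)^2Bx=z^{-2}\big(Bx+2R(z)B^2x+R(z)^2B^3x\big),
\end{equation}
so Fourier inversion, applied to $\tau S(\tau)Bx$, gives
\begin{equation}\label{inv}
BS(1)x=\frac1{2\pi}\int_{\mathbb R}e^{i\eta}R(i\eta)^2Bx\,d\eta.
\end{equation}

Low frequencies are handled by the de la Vall\'ee Poussin kernel, as in \cite[Section~3.2]{W2}.

\begin{lemma}\label{lem:low}
If $u\in L^1(\mathbb R,X)\cap L^\infty(\mathbb R,X)$ and $\Lambda>0$, then
\[
\left\|\frac1\Lambda\int_\Lambda^{2\Lambda}\int_{-a}^a i\eta e^{i\eta}\mathcal Fu(\eta)\,d\eta\,da\right\|\lesssim\Lambda\|u\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
Let $\phi(\tau)\coloneqq(\cos\tau-\cos2\tau)/(\pi\tau^2)$ and $\phi_\Lambda(\tau)\coloneqq\Lambda\phi(\Lambda\tau)$. Then $\mathcal F\phi_\Lambda$ is the average of the indicator functions of $[-a,a]$ over $a\in[\Lambda,2\Lambda]$. The vector in question is therefore $2\pi(\phi_\Lambda'*u)(1)$, and $\|\phi_\Lambda'\|_{L^1}=\Lambda\|\phi'\|_{L^1}<\infty$.
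\end{proof}

\subsection{Diagonal semigroups}\label{sec:diag}
In all our examples, $X$ is the completion of a space of finitely supported sequences, and $T(t)$ acts on the $k$th entry by $e^{tA_k}$, where $A_k$ is bounded. If the operators $T(t)$ are uniformly bounded, they form a $C_0$-semigroup whose generator has the finitely supported sequences as a core. To verify \eqref{R}, it then suffices to estimate the diagonal operator $(R(i\eta,A_k))_k$.

Suppose that $M(s)=o(s)$. Fix $s_0\ge b$ such that $M(s)\le s/16$ for $s\ge s_0$, and put
\[
s_k\coloneqq4^ks_0,\qquad M_k\coloneqq M(s_k),\qquad k\ge0.
\]
In Sections~\ref{sec:B} and \ref{sec:F}, the blocks will satisfy
\begin{equation}\label{block}
\|A_k-is_k/2\|\le s_k/8,\qquad\text{and hence}\qquad\|A_kx\|\ge\tfrac38s_k\|x\|.
\end{equation}
For $|\eta|\ge b$, call $k$ \emph{resonant} if $s_k/4<|\eta|\le s_k$. At most one $k$ is resonant, and it satisfies $M_k\ge M(|\eta|)$. For all other $k$, the Neumann series gives
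\begin{equation}\label{far}
\|R(i\eta,A_k)\|\le\frac8{\max\{|\eta|,s_k\}}\le\frac1{2M(|\eta|)}.
\end{equation}
Finally, $\|AT(t)\|\ge\frac38s_ke^{-ts_k}$ for every $k$. Taking the least $k$ with $ts_k\ge1$, we obtain
\begin{equation}\label{trivial}
\|AT(t)\|\gtrsim1/t\qquad\text{for $0<t\le1$}.
\end{equation}

\section{Optimal growth of Banach space semigroups}\label{sec:B}
In this section, we identify the largest growth that \eqref{R} allows on Banach spaces. By Lemma~\ref{lem:rates}.c), statement a) below contains \eqref{W}.

\begin{theorem}\label{thm:B}
Let $M\colon[b,\infty)\to(0,\infty)$ be non-decreasing.
\begin{enumerate}
\item If the generator $A$ of a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space satisfies \eqref{R}, then
\[
\|AT(t)\|\lesssim\Psi(t)\qquad\text{for $0<t\le1$}.
\]
\item If $M(s)=o(s)$ as $s\to\infty$, then there is a contraction $C_0$-semigroup on a Banach space which satisfies \eqref{R} and
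\[
\|AT(t)\|\gtrsim\Psi(t)\qquad\text{for $0<t\le1$}.
\]
\end{enumerate}
\end{theorem}

\subsection{Upper bound}
We integrate by parts a number of times that increases with the frequency.

\begin{proof}[Proof of Theorem~\ref{thm:B}.a)]
Assume that $\Psi(t)<\infty$, and use the notation of Section~\ref{sec:scale}. Put
\[
h(s)\coloneqq h_t(s/t)=\frac{s}{m(s)}\sqrt{1+m(s)}\,e^{-m(s)},\qquad\Lambda\coloneqq C_1t\Psi(t),
\]
where $C_1\ge8$ is a large constant. By Lemma~\ref{lem:rates}.a), we may assume that $\Lambda\ge\max\{2b,1\}$, and then
\begin{equation}\label{hbound}
h(s)\le\frac\Lambda s\le1\quad\text{for $s\ge\Lambda$},\qquad\int_\Lambda^\infty h(s)\,ds\le\Lambda.
\end{equation}
The inequality $h(s)\le1$ forces $m(s)\to\infty$. If $C_1$ is large enough, it also forces $m(s)\ge\kappa+1$ for $s\ge\Lambda$.

Step~1. Fix $a\in[\Lambda,2\Lambda]$, and define
\[
\eta_n\coloneqq\inf\{s\ge a:m(s)\ge n+\kappa\},\qquad F_n(\eta)\coloneqq n!\,e^{i\eta}BR(i\eta)^{n+1}.
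\]
Then $\eta_1=a$ and $n\lesssim\eta_n<\infty$. Let $n\ge1$. For $\eta\ge\eta_n$, the estimate \eqref{RB} and the continuity of the resolvent give $\|R(i\eta)\|\le1/n$. Hence $\|BR(i\eta)\|\le1+\eta/n\lesssim\eta/n$, and Stirling's formula yields
\begin{equation}\label{Fn}
\|F_{n-1}(\eta)\|+\|F_n(\eta)\|\lesssim\frac{\eta\,n!}{n^{n+1}}\lesssim\eta\,n^{-1/2}e^{-n}\qquad\text{for $\eta\ge\eta_n$}.
\end{equation}
For $a\le s<\eta_{n+1}$ we have $m(s)<n+1+\kappa$, and so
\begin{equation}\label{hn}
s\,n^{-1/2}e^{-n}\lesssim h(s).
\end{equation}
It follows from \eqref{hbound}--\eqref{hn} that
\begin{equation}\label{sum1}
\sum_{n\ge1}\int_{\eta_n}^{\eta_{n+1}}\|F_n(\eta)\|\,d\eta\lesssim\Lambda.
\end{equation}
If $\eta_n>a$, then letting $s\uparrow\eta_n$ in \eqref{hbound} and \eqref{hn} gives $\eta_n^2n^{-1/2}e^{-n}\lesssim\Lambda$. Both in this case and when $\eta_n=a$, the estimate \eqref{Fn} implies
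\begin{equation}\label{sum2}
\|F_{n-1}(\eta_n)\|\lesssim\Lambda e^{-n/2}.
\end{equation}

Step~2. Let $x\in D(B^3)$. We have $F_{n-1}=F_n-iF_{n-1}'$, and $F_{n-1}(\eta)x\to0$ as $|\eta|\to\infty$. Therefore, in the sense of improper integrals,
\[
\int_{\eta_n}^\infty F_{n-1}x\,d\eta=iF_{n-1}(\eta_n)x+\int_{\eta_n}^{\eta_{n+1}}F_nx\,d\eta+\int_{\eta_{n+1}}^\infty F_nx\,d\eta.
\]
By \eqref{smooth}, the last integrand has norm at most $C_xn!\,n^{1-n}\eta^{-2}$, with $C_x$ independent of $n$ and $\eta$. So the last integral tends to $0$ as $n\to\infty$. Iterating and using \eqref{sum1} and \eqref{sum2}, we obtain
\[
\left\|\int_a^\infty F_0(\eta)x\,d\eta\right\|\lesssim\Lambda\|x\|.
\]
The integral over $(-\infty,-a]$ is estimated in the same way.

Step~3. By \eqref{inv} and $F_0=F_1-iF_0'$,
\[
2\pi BS(1)x=\int_{-a}^a\big(i\eta e^{i\eta}R(i\eta)x-e^{i\eta}x\big)\,d\eta+\int_{|\eta|>a}F_0(\eta)x\,d\eta.
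\]
Average over $a\in[\Lambda,2\Lambda]$, and apply Step~2 and Lemma~\ref{lem:low} with $u=S(\cdot)x$. This proves \eqref{goal}.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:B}.b)]
We first construct the semigroup, then a test function in each block, and finally combine these functions.

Step~1. Let $s_k$ and $M_k$ be as in Section~\ref{sec:diag}. Put $q_k\coloneqq s_k/8$ and $D_k\coloneqq q_k^{-1}(d/d\sigma-is_k/2)$. Let $X_k$ be the Banach space of all $w\in C^\infty(\mathbb R_+)$ for which
\[
|w|_k\coloneqq\sup_{j\ge0}\|D_k^jw\|_{L^\infty}\quad\text{and}\quad
[w]_k\coloneqq\sup_{j,n\ge0}\int_0^\infty\frac{M_k^{n+1}\sigma^n}{n!}|D_k^jw(\sigma)|\,d\sigma
\]
are finite. It contains $e^{(is_k/2-q_k)\sigma}$. Since $D_k$ is contractive for each of the two norms, $A_k\coloneqq d/d\sigma$ satisfies \eqref{block} and \eqref{far} for each of them. By Taylor's formula, $e^{tA_k}$ is the left shift, which is also contractive for both norms.

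The resolvent is given by $R(i\eta,A_k)w(\sigma)=\int_0^\infty e^{-i\eta\tau}w(\sigma+\tau)\,d\tau$. This operator commutes with $D_k$, and the integral has modulus at most $\int_\sigma^\infty|w|$. Hence, by Fubini's theorem,
\begin{equation}\label{near}
M_k[R(i\eta,A_k)w]_k\le[w]_k\qquad\text{and}\qquad M_k|R(i\eta,A_k)w|_k\le[w]_k.
\end{equation}

Let $X$ be the completion of the finitely supported sequences $w=(w_k)$, $w_k\in X_k$, under
\[
\|w\|\coloneqq\max\Big\{\sum_k|w_k|_k,\ 2\sup_k[w_k]_k\Big\}.
\]
The diagonal semigroup is contractive. Using \eqref{near} for the resonant index and \eqref{far} for the others, we find that $M(|\eta|)[R(i\eta,A_k)w_k]_k\le[w_k]_k$ for all $k$ and that
\[
M(|\eta|)\sum_k|R(i\eta,A_k)w_k|_k\le\sup_k[w_k]_k+\frac12\sum_k|w_k|_k\le\|w\|.
\]
Thus \eqref{R} holds.

Step~2. Fix $t\in(0,1]$, and let
\[
\mathcal K\coloneqq\{k\ge0:tM_k\le4\log(1+ts_k)\}.
\]
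Fix a Schwartz function $\psi$ such that $\psi(0)=1$ and $\mathcal F\psi$ is supported in $[-1/4,1/4]$. For $k\in\mathcal K$, define
\[
u_k(\sigma)\coloneqq e^{is_k\sigma/2}e^{-M_k(\sigma-t)}\psi(q_k(\sigma-t)).
\]
Applying $D_k^j$ replaces $\psi$ by $(d/dy-\varepsilon)^j\psi$, where $\varepsilon=M_k/q_k\le1/2$. Since $|i\xi-\varepsilon|\le3/4$ on the support of $\mathcal F\psi$, the functions $(i\xi-\varepsilon)^j\mathcal F\psi(\xi)$ are bounded in $C^4$, uniformly in $j$ and $\varepsilon$. Therefore
\[
|D_k^ju_k(\sigma)|\lesssim e^{-M_k(\sigma-t)}(1+q_k|\sigma-t|)^{-4}.
\]
By concavity, $M_ky\le4\log(1+s_ky)$ for $0\le y\le t$. It follows that $|u_k|_k\lesssim1$.

By Stirling's formula, $y^n/n!\lesssim e^y(1+y)^{-1/2}$ for all $y\ge0$ and $n\ge0$. Also, $1+tM_k\le(1+M_k\sigma)(1+q_k|\sigma-t|)$. Hence
\[
[u_k]_k\lesssim\frac{M_ke^{tM_k}}{\sqrt{1+tM_k}}\int_0^\infty(1+q_k|\sigma-t|)^{-7/2}\,d\sigma\lesssim\frac1{h_t(s_k)}.
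\]
Finally, $|u_k(t)|=1$, so \eqref{block} gives $|A_ke^{tA_k}u_k|_k\ge3s_k/8$.

Step~3. Write $d_k\coloneqq\min\{1,h_t(s_k)\}$. Let $\mathcal K'\subset\mathcal K$ be finite and non-empty, and let $\Sigma\coloneqq\sum_{k\in\mathcal K'}s_kd_k$. The indices with $s_k<\Sigma/2$ contribute at most $2\Sigma/3$ to this sum. The set $\mathcal K''$ of the remaining indices therefore satisfies
\[
\sum_{k\in\mathcal K''}s_kd_k\ge\Sigma/3\qquad\text{and}\qquad\sum_{k\in\mathcal K''}d_k\le2.
\]
Let $w_k\coloneqq d_ku_k$ for $k\in\mathcal K''$, and $w_k\coloneqq0$ otherwise. By Step~2, $\|w\|\lesssim1$ and $\|AT(t)w\|\ge\Sigma/8$. Hence $\sum_{k\in\mathcal K}s_kd_k\lesssim\|AT(t)\|$.

If $k\notin\mathcal K$ and $ts_k>1$, then $tM_k>1$ and $h_t(s_k)\lesssim(ts_k)^{-3}$. Thus $\sum_{k\notin\mathcal K}s_kd_k\lesssim1/t$. Since $h_t(s)/s$ is non-increasing, we also have $\Psi(t)\le s_0+12\sum_ks_kd_k$. These estimates and \eqref{trivial} complete the proof.
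\end{proof}

\section{Growth of semigroups on spaces with Fourier type}\label{sec:F}
A Banach space $X$ has \emph{Fourier type} $p\in[1,2]$ if $\mathcal F$ is bounded from $L^p(\mathbb R,X)$ to $L^{p'}(\mathbb R,X)$, where $1/p+1/p'=1$. Every Banach space has Fourier type $1$, Hilbert spaces have Fourier type $2$, and $\ell^p$ has Fourier type $\min\{p,p'\}$.

\begin{theorem}\label{thm:F}
Let $M\colon[b,\infty)\to(0,\infty)$ be non-decreasing, let $1\le p<\infty$, and let $\gamma\coloneqq|2/p-1|$.
\begin{enumerate}
\item If $p\le2$ and the generator $A$ of a $C_0$-semigroup $(T(t))_{t\ge0}$ on a space of Fourier type $p$ satisfies \eqref{R}, then for each $c\in(0,1)$,
\[
\|AT(t)\|\lesssim\Phi_\gamma(ct)\qquad\text{for $0<t\le1$}.
\]
\item If $p>1$ and $M(s)=o(s)$ as $s\to\infty$, then there is a bounded $C_0$-semigroup on $\ell^p$ which satisfies \eqref{R} and, for each $c>1$,
\[
\|AT(t)\|\gtrsim\Phi_\gamma(ct)\qquad\text{for $0<t\le1$}.
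\]
For $p=2$, the semigroup is normal and contractive, and $c=1$ is allowed.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:rates}.c), this shows that \eqref{W} cannot be improved even on spaces arbitrarily close to $\ell^2$ in the $\ell^p$ scale.

\begin{corollary}
Let $M$ be continuous, have positive increase, and satisfy $M(s)=o(s)$. For each $p\in(1,\infty)\setminus\{2\}$, there is a bounded $C_0$-semigroup on $\ell^p$ satisfying \eqref{R} and $\|AT(t)\|\asymp M_{\log}^{-1}(1/t)$ as $t\downarrow0$.
\end{corollary}

In the situation of the next result, \cite[Theorem~2.4.9]{Pazy} gives differentiability for $t>3\tau_0$.

\begin{corollary}
Let $A$ generate a $C_0$-semigroup on a space $X$ of Fourier type $p$, and let $0<\tau_0<\infty$. If $\limsup_{|\eta|\to\infty}\log|\eta|\,\|R(i\eta,A)\|\le\tau_0$, then $T(t)X\subset D(A)$ for all $t>2\tau_0/p$. The constant $2/p$ is best possible for each $p\in[1,2]$.
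\end{corollary}
\begin{proof}
Replacing $A$ by a positive multiple, we may assume that the times in question lie in $(0,1]$. Let $M(s)=(\log s)/\tau$. Then $\Phi_\gamma(t)$ is finite for $t>2\tau/p$ and infinite for $t<2\tau/p$, while $\Psi(t)=\infty$ for $t\le2\tau$. Apply Theorem~\ref{thm:F}.a) with $\tau>\tau_0$. For optimality, apply Theorem~\ref{thm:F}.b), or Theorem~\ref{thm:B}.b) if $p=1$, with $\tau=\tau_0$.
\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:F}.a)]
Assume that $P\coloneqq t\Phi_\gamma(ct)$ is finite. Choose $c_1\in(c,1)$ and $\varepsilon>0$ such that $\beta\coloneqq(1-2\varepsilon)/c_1>1$. For $s\ge b$ with $s>P$, we have
\[
s^{1+\gamma}\le Pm(s)^\gamma e^{cm(s)}\le C_1Pe^{c_1(m(s)-\kappa-1)},
\]
where $C_1$ is a large constant. We may assume that $\Lambda\coloneqq C_1P\ge\max\{b,1,2P\}$. Put $\rho(s)\coloneqq c_1^{-1}\log(s^{1+\gamma}/\Lambda)$. By \eqref{RB} and the Neumann series,
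\begin{equation}\label{region}
\|R(z)\|\le1\qquad\text{if $|\im z|\ge\Lambda$ and $-\rho(|\im z|)\le\re z\le0$}.
\end{equation}

Fix $g\in C_c^\infty(0,\varepsilon)$ with $g\ge0$ and $\int g=1$. For $x\in D(B^3)$, define
\[
Q(z)\coloneqq\int_0^\varepsilon e^{-z\tau}g(\tau)S(\tau)\,d\tau,\qquad F(z)\coloneqq ze^zQ(z)R(z)Q(z)x,
\]
where the integral is taken in the strong sense. Then $\|Q(z)\|\le Ke^{\varepsilon|\re z|}$, and integration by parts gives $\|Q(z)x\|\le C_x|z|^{-3}e^{\varepsilon|\re z|}$. The function $Q(i\eta)R(i\eta)Q(i\eta)x$ is the Fourier transform of
\[
u(\tau)\coloneqq\left(\int_0^\tau g*g\right)S(\tau)x,
\]
which is bounded by $K\|x\|$ and equals $S(\tau)x$ near $\tau=1$. Hence $2\pi iBS(1)x=\int_{i\mathbb R}F(z)\,dz$. By Lemma~\ref{lem:low} and symmetry, \eqref{goal} follows once we show that
\begin{equation}\label{tail}
\left\|\int_{ia}^{i\infty}F(z)\,dz\right\|\lesssim\Lambda\|x\|\qquad\text{for all $a\in[\Lambda,2\Lambda]$}.
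\end{equation}

Let $a_k\coloneqq2^ka$ and $\rho_k\coloneqq\rho(a_k)$ for $k\ge0$, and let $\rho_{-1}\coloneqq0$. Then
\begin{equation}\label{geom}
e^{-(1-2\varepsilon)\rho_k}=(\Lambda a_k^{-1-\gamma})^\beta\le2^{-k\beta}a_k^{-\gamma}\qquad\text{for $k\ge0$}.
\end{equation}
By \eqref{region} and the decay of $Q(z)x$, we may move the path in \eqref{tail} to the staircase formed by the segments
\[
\Gamma_k\coloneqq[-\rho_{k-1}+ia_k,\,-\rho_k+ia_k],\qquad\Gamma_k'\coloneqq[-\rho_k+ia_k,\,-\rho_k+ia_{k+1}].
\]
On these segments, $|z|\lesssim a_k$ and $\|F(z)\|\lesssim a_ke^{(1-2\varepsilon)\re z}\|x\|$. By \eqref{geom}, the integral over $\Gamma_k$ has norm $\lesssim\Lambda2^{k(1-\beta)}\|x\|$.

To treat $\Gamma_k'$, let $w(\eta)\coloneqq zR(z)Q(z)x$ for $z=-\rho_k+i\eta\in\Gamma_k'$, and let $w(\eta)\coloneqq0$ for other $\eta$. Since $\gamma=1/p-1/p'$, H\"older's inequality and the Fourier type of $X$ give
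\[
\|w\|_{L^p}\lesssim a_k^{1+\gamma}\|Q(-\rho_k+i\,\cdot)x\|_{L^{p'}}\lesssim a_k^{1+\gamma}e^{\varepsilon\rho_k}\|x\|.
\]
By Fubini's theorem,
\[
\int_{\Gamma_k'}F(z)\,dz=ie^{-\rho_k}\int_0^\varepsilon e^{\rho_k\tau}g(\tau)S(\tau)\mathcal Fw(\tau-1)\,d\tau.
\]
Using the Fourier type again, and then \eqref{geom}, we obtain
\[
\left\|\int_{\Gamma_k'}F(z)\,dz\right\|\lesssim e^{-(1-\varepsilon)\rho_k}\|w\|_{L^p}\lesssim\Lambda2^{k(1-\beta)}\|x\|.
\]
Summation over $k$ proves \eqref{tail}.
\end{proof}

\subsection{Lower bound on $\ell^p$}
The blocks constructed below carry a vector slowly through the stages of the fast Fourier transform. The resolvent essentially sees one frequency at a time, and on a single frequency each stage is isometric. The semigroup sees all frequencies together and gains a factor $2^\gamma$ at each stage.

\begin{lemma}\label{lem:fft}
Let $1<p<\infty$ and $\gamma=|2/p-1|$. There are operators $G_N$ on $\ell^p$, for $N\in[1,\infty)$, such that
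\[
\|G_N\|\le N,\qquad\sup_{\eta\in\mathbb R}\|R(i\eta,G_N)\|\le1,\qquad\sup_{N\ge1,\,\tau\ge0}\|e^{\tau G_N}\|<\infty,
\]
and such that for each $c>1$, uniformly in $N\ge1$ and $\tau\ge0$,
\begin{equation}\label{fftlow}
\|e^{\tau G_N}\|\gtrsim\min\{1,N^\gamma e^{-c\tau}\}.
\end{equation}
\end{lemma}
\begin{proof}
For $p=2$ take $G_N=-1$. The case $p>2$ follows from the case $p<2$ by taking adjoints. Let $1<p<2$, and let $n$ be a large integer. The constants in Steps~1--3 depend only on $p$.

Step~1. For $y=(y_l)_{0\le l<2^n}$ and $0\le j\le n$, put $d_j\coloneqq2^{n-j}$ and
\[
f_{j,r}(\zeta)\coloneqq\sum_{l=0}^{d_j-1}y_{r+2^jl}\,\zeta^l,\qquad
\|y\|_j^p\coloneqq\sum_{r=0}^{2^j-1}\frac1{d_j}\sum_{\zeta^{d_j}=1}|f_{j,r}(\zeta)|^p.
\]
Each of these norms makes $\mathbb C^{2^n}$ isometric to the $2^n$-dimensional $\ell^p$-space. The coordinate vectors have norm $1$, and $|y_l|\le\|y\|_j$. We have
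\[
f_{j,r}(\pm\zeta)=f_{j+1,r}(\zeta^2)\pm\zeta f_{j+1,r+2^j}(\zeta^2).
\]
Clarkson's inequality $|u|^p+|v|^p\le2^{1-p}(|u+v|^p+|u-v|^p)$, and a direct computation for $\mathbf1=(1,\dots,1)$, therefore give
\begin{equation}\label{stages}
\|y\|_{j+1}\le2^\gamma\|y\|_j,\qquad\|\mathbf1\|_j=2^{\gamma j}\|\mathbf1\|_0.
\end{equation}

The Marcinkiewicz--Zygmund inequalities \cite[Chapter~X, \S7]{Z} state that, for polynomials $f$ of degree less than $d$, the mean of $|f|^p$ over the $d$th roots of unity is comparable to its mean over the unit circle, with constants depending only on $p\in(1,\infty)$. Let $Hy\coloneqq(ily_l)_l$. The operator $e^{\tau H}$ replaces $f_{j,r}(\zeta)$ by $e^{ir\tau}f_{j,r}(e^{i2^j\tau}\zeta)$. Hence these inequalities and Bernstein's inequality show that, in every norm $\|\cdot\|_j$,
\begin{equation}\label{group}
\sup_{\tau\in\mathbb R}\|e^{\tau H}\|\lesssim1\qquad\text{and}\qquad\|H\|\lesssim2^n.
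\end{equation}

Step~2. For $\nu\ge0$ let $j(\nu)\coloneqq\min\{n,\lfloor\nu/n\rfloor\}$. Let $Z$ be the $\ell^p$-sum of the spaces $(\mathbb C^{2^n},\|\cdot\|_{j(\nu)})$, which is isometric to $\ell^p$. Let $H$ act on each summand, and let $V$ be the right shift in $\nu$. These operators commute. Define
\[
\theta\coloneqq2^{-\gamma/n},\qquad a\coloneqq\frac{1+1/n}{1-\theta},\qquad G\coloneqq n^3H+a(\theta V-1).
\]
Then $a\asymp n$ and $-a\log\theta=1+O(1/n)$. By \eqref{stages}, $\|(\theta V)^k\|\le2$ for all $k\ge0$. Hence $W(\tau)\coloneqq e^{\tau a(\theta V-1)}$ has norm at most $2$, and \eqref{group} gives
\[
\|e^{\tau G}\|\asymp\|W(\tau)\|\le2,\qquad\|G\|\le C_2n^32^n
\]
for some constant $C_2$.

Let $\Pi_l$ be the projection onto the $l$th coordinate in every summand. It is contractive, and $V$ is isometric on its range. Therefore
\[
\|R(i\eta,G)\Pi_l\|\le\frac1{|a+i(\eta-n^3l)|-a\theta}\le\frac n{n+1}.
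\]
Let $l_0$ be an integer nearest to $\eta/n^3$. For $l\ne l_0$, the middle expression is $\lesssim n^{-3}|l-l_0|^{-1}$. Summing over the $2^n$ values of $l$, we obtain for large $n$ that
\[
\|R(i\eta,G)\|\le\frac n{n+1}+O(n^{-2})\le1.
\]

Step~3. Let $\xi$ be a Poisson random variable with mean $a\tau$, and let $d\coloneqq\lfloor\sqrt{2a\tau}\rfloor+1$. Define $x\in Z$ by $x_\nu\coloneqq\theta^\nu\mathbf1$ for $\nu<3d$ and $x_\nu\coloneqq0$ otherwise. Then
\[
(W(\tau)x)_\nu=\mathbb P(0\le\nu-\xi<3d)\,\theta^\nu\mathbf1.
\]
By Chebyshev's inequality, this probability is at least $1/2$ when $a\tau+d\le\nu\le a\tau+2d$. There are at least $d$ such $\nu$. By \eqref{stages},
\[
\tfrac12\min\{1,2^{\gamma n}\theta^\nu\}\le\frac{\|\theta^\nu\mathbf1\|_{j(\nu)}}{\|\mathbf1\|_0}\le1.
\]
Since $d/n\lesssim1+\tau/n$, it follows that for some constant $C_3$,
\begin{equation}\label{Glow}
\|e^{\tau G}\|\gtrsim\min\{1,2^{\gamma n}\theta^{a\tau+2d}\}\gtrsim\min\{1,2^{\gamma n}e^{-(1+C_3/n)\tau}\}.
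\end{equation}

Step~4. For large $N$, take the largest $n$ with $C_2n^32^n\le N$, and set $G_N\coloneqq G\oplus(-1)$ on $Z\oplus_p\mathbb C$. For the remaining $N$, set $G_N\coloneqq-1$. Only \eqref{fftlow} remains to be checked. Given $c>1$, choose $\delta\in(1/c,1)$. If $N$ is large enough, then $2^n\ge N^\delta$ and $1+C_3/n\le\delta c$. In this case \eqref{fftlow} follows from \eqref{Glow}, because $\min\{1,y^\delta\}\ge\min\{1,y\}$. For $N$ in a bounded set, it follows from $\|e^{\tau G_N}\|\ge e^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}.b)]
In the notation of Section~\ref{sec:diag}, let
\[
N_k\coloneqq\frac{s_k}{8M_k},\qquad A_k\coloneqq\frac{is_k}2+M_kG_{N_k},
\]
and take the $\ell^p$-sum of these blocks. The diagonal semigroup is bounded, \eqref{block} holds, and $\|R(i\eta,A_k)\|\le1/M_k$. Together with \eqref{far}, this gives \eqref{R}. By \eqref{block}, \eqref{fftlow}, and the monotonicity of $M$,
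\[
\|AT(t)\|\gtrsim s_k\min\{1,N_k^\gamma e^{-ctM_k}\}\gtrsim s\min\left\{1,\left(\frac s{M(s)}\right)^\gamma e^{-ctM(s)}\right\}
\]
for $s_k\le s\le4s_k$. The range $b\le s\le s_0$ is covered by \eqref{trivial}. For $p=2$ the blocks are scalar, and \eqref{fftlow} holds with $c=1$.
\end{proof}

\section{Optimal growth of Hilbert space semigroups}\label{sec:H}
On Hilbert spaces, Theorem~\ref{thm:F} gives $\|AT(t)\|\lesssim\Phi_0(ct)$ for every $c<1$. In this section, we study the endpoint $c=1$. Define
\[
E_0\coloneqq1,\qquad E_{j+1}\coloneqq2^{E_j},\qquad\log^*s\coloneqq\min\{j\ge0:s\le E_j\}.
\]
If $\log s=o(M(s))$, we set
\[
L(t)\coloneqq1+\log^*\big(t\Phi_0(t/4)\big)-\log^*\big(t\Phi_0(t)\big)\ge1.
\]

\begin{theorem}\label{thm:H}
Let $A$ be the generator of a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$, and assume \eqref{R}.
\begin{enumerate}
\item If, for some $\omega\ge0$, the operators $e^{-\omega t}T(t)$ are contractions in an equivalent Hilbert norm, then
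\[
\|AT(t)\|\lesssim\Phi_0(t)\qquad\text{for $0<t\le1$}.
\]
\item If $\log s=o(M(s))$ as $s\to\infty$, then
\[
\|AT(t)\|\lesssim L(t)\Phi_0(t)\qquad\text{for $0<t\le1$}.
\]
\end{enumerate}
\end{theorem}

Statement a) is optimal for every $M$ with $M(s)=o(s)$, by Theorem~\ref{thm:F}.b). If $M$ is continuous and has positive increase, then $L$ is bounded near $0$ by Lemma~\ref{lem:rates}.c). Thus statement b) contains \cite[Theorem~5.1]{W2}.

\begin{example}
Let $b=e$ and $M(s)=(\log s)^\beta$ with $\beta>1$. For small $t$,
\[
\Phi_0(t)=\exp\big((1-1/\beta)(\beta t)^{-1/(\beta-1)}\big).
\]
Hence $\Phi_0(t/4)$ is a fixed power of $\Phi_0(t)$, and $L$ is bounded. For $\beta=2$, the optimal rate on Hilbert spaces is therefore $e^{1/(4t)}$. The substitution $\log s=1/t+y$ shows that the optimal rate on Banach spaces is $\Psi(t)\asymp te^{1/t}$.
\end{example}

We use the notation of Section~\ref{sec:scale}, with $\kappa\ge\omega+1$ in case a), and assume that $\Phi_0(t)<\infty$. Choose a constant $C_1\ge e^{\kappa+2}$ so large that $\Lambda\coloneqq C_1t\Phi_0(t)\ge\max\{b,1\}$. For $|\eta|\ge\Lambda$, put
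\[
\rho=\rho(\eta)\coloneqq1+\log(|\eta|/\Lambda),\qquad\text{so that}\quad1\le\rho\le1+\log|\eta|\le|\eta|.
\]
Since $m(s)\ge\log(s/(t\Phi_0(t)))$, the estimate \eqref{RB} gives
\begin{equation}\label{HR}
\|R(i\eta)\|\le\frac1{\rho+1},\qquad\|R(-\sigma+i\eta)\|\le1\quad\text{for $0\le\sigma\le\rho$}.
\end{equation}
The resolvent equation and $\sigma\|R(\sigma+i\eta)\|\le K$ then show that
\begin{equation}\label{compare}
\tfrac12\|R(i\eta)x\|\le\|R(\sigma+i\eta)x\|\le(1+K)\|R(i\eta)x\|\quad\text{for $0\le\sigma\le\rho$}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{Pl}
\int_{\mathbb R}\|R(\sigma+i\eta)x\|^2\,d\eta\le\frac{\pi K^2}{1+\sigma}\|x\|^2\qquad\text{for $\sigma\ge0$}.
\end{equation}
For $x\in X$ and $\Lambda\le a\le a'\le\infty$, define
\[
J(a,a')\coloneqq\int_a^{a'}\rho(\eta)\|R(i\eta)x\|^2\,d\eta.
\]

\subsection{Estimate on the logarithmic curve}
The curve $\re z=-\rho(\im z)$ may stay within a bounded distance of the spectrum of $B$. The following lemma nevertheless controls the square integral of the resolvent along it.

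\begin{lemma}\label{lem:curve}
For all $x\in X$ and $\Lambda'\in[\Lambda,\infty)$,
\[
\int_\Lambda^{\Lambda'}\|R(-\rho+i\eta)x\|^2\,d\eta\lesssim\|x\|^2+J(\Lambda,2\Lambda').
\]
\end{lemma}
\begin{proof}
Write $u\coloneqq R(-\rho+i\eta)x$ and $v\coloneqq R(\rho+i\eta)x$. Then $(i\eta-B)(u-v)=\rho(u+v)$, so \eqref{HR} gives
\[
(\rho+1)^2\|u-v\|^2\le\rho^2\|u+v\|^2=\rho^2\|u-v\|^2+4\rho^2\re\langle u,v\rangle.
\]
Hence $\|u-v\|^2\le2\rho\re\langle u,v\rangle$, and
\begin{equation}\label{key}
\|u\|^2\le2\|v\|^2+4\rho\re\langle u,v\rangle.
\end{equation}
By \eqref{compare} and \eqref{Pl}, $\int_\Lambda^\infty\|v\|^2\,d\eta\lesssim\|x\|^2$. We integrate the last term of \eqref{key} by Cauchy's theorem.

By \eqref{Pl}, there is $a\in[\Lambda',2\Lambda']$ with $\|R(ia)x\|\lesssim a^{-1/2}\|x\|$. With the principal branch of the logarithm, the function
\[
F(z)\coloneqq\left(1+\log\frac z{i\Lambda}\right)\langle R(z)x,R(-\overline z)x\rangle
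\]
is holomorphic near the region $\Lambda\le\im z\le a$, $-\rho(\im z)\le\re z\le0$. Its integral over the right side $[i\Lambda,ia]$ is $iJ(\Lambda,a)$. By \eqref{HR} and \eqref{compare}, its integral over the horizontal side at height $y\in\{\Lambda,a\}$ has modulus
\[
\lesssim\rho(y)^2\|x\|\,\|R(iy)x\|\lesssim\|x\|^2.
\]
On the left side, $z=-\rho+i\eta$ and
\[
F(z)\,dz=i\left(\rho+\log\Big(1+\frac{i\rho}\eta\Big)\right)\Big(1+\frac i\eta\Big)\langle u,v\rangle\,d\eta
=i\big(\rho+O(\rho/\eta)\big)\langle u,v\rangle\,d\eta.
\]
Since $\|u\|\le\|x\|$ and $\int_\Lambda^\infty(\rho/\eta)^2\,d\eta\lesssim1$, the Cauchy--Schwarz inequality shows that the error term contributes $O(\|x\|^2)$. Thus
\[
\int_\Lambda^a\rho\langle u,v\rangle\,d\eta=J(\Lambda,a)+O(\|x\|^2).
\]
Integrating \eqref{key} over $[\Lambda,a]$ completes the proof.
\end{proof}

\subsection{Estimate for $J$}
\begin{lemma}\label{lem:J}
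For all $x\in X$, the following statements hold:
\begin{enumerate}
\item Under the assumption of Theorem~\ref{thm:H}.a), $J(\Lambda,\infty)\lesssim\|x\|^2$.
\item Without that assumption, $J(a,2^a)\lesssim\|x\|^2$ uniformly in $a\ge\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By \eqref{compare}, it suffices to estimate $\int_\Lambda^\infty\rho\|R(\rho+i\eta)x\|^2\,d\eta$. We may do this in the equivalent norm, for which $(S(\tau))_{\tau\ge0}$ is contractive. By Sz.-Nagy's unitary dilation theorem and the spectral theorem, there is a positive measure $\mu$ of mass $\|x\|^2$ such that $\langle R(z)x,x\rangle=\int(z-i\xi)^{-1}\,d\mu(\xi)$ for $\re z>0$. Dissipativity of $B$ gives
\[
\rho\|R(\rho+i\eta)x\|^2\le\re\langle R(\rho+i\eta)x,x\rangle=\int_{\mathbb R}\frac{\rho}{\rho^2+(\eta-\xi)^2}\,d\mu(\xi).
\]
Fix $\xi$, and integrate the kernel over $\eta\ge\Lambda$. The set $|\eta-\xi|\ge\eta/2$ contributes at most $4\int_1^\infty(1+\log\eta)\eta^{-2}\,d\eta=8$. On the remaining set, $2\xi/3<\eta<2\xi$, so $\rho$ lies between $\rho_0$ and $3\rho_0$ for some $\rho_0\ge1$. This set contributes at most $3\pi$. Fubini's theorem gives the assertion.

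b) Let $I=[la,(l+1)a]$, where $l\ge1$ is an integer with $la\le2^a$, and let $\sigma\coloneqq\rho(la)$. Then $\sigma\le2a$, and $\sigma\le\rho\le2\sigma$ on $I$. For $\xi,\eta\in I$ and $x_\xi\coloneqq R(a+i\xi)x$, we have
\[
R(\sigma+i\eta)x=x_\xi+(a-\sigma+i(\xi-\eta))R(\sigma+i\eta)x_\xi,
\]
and the scalar coefficient has modulus at most $2a$. By \eqref{compare}, and by \eqref{Pl} applied to $x_\xi$,
\[
\int_I\rho\|R(i\eta)x\|^2\,d\eta\lesssim\sigma\int_I\|R(\sigma+i\eta)x\|^2\,d\eta\lesssim a^2\|x_\xi\|^2.
\]
Average over $\xi\in I$ and sum over $l$. Using \eqref{Pl} once more, we obtain
\[
J(a,2^a)\lesssim a\int_{\mathbb R}\|R(a+i\xi)x\|^2\,d\xi\lesssim\|x\|^2.\qedhere
\]
\end{proof}

\subsection{Estimate for $\|AT(t)\|$}
\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $\Gamma$ consist of $[-i\Lambda,i\Lambda]$, the two curves $z=-\rho(\eta)+i\eta$ with $\pm\eta\ge\Lambda$, and the two horizontal segments of length $1$ joining them. Put $L\coloneqq1$ in case a) and $L\coloneqq L(t)$ in case b). We claim that
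\begin{equation}\label{square}
\int_\Gamma\|R(z)x\|^2\,|dz|\lesssim L\|x\|^2\qquad\text{for all $x\in X$}.
\end{equation}
The straight parts are controlled by \eqref{HR} and \eqref{Pl}. The two curves are treated alike, so we consider $\eta\ge\Lambda$. In case a), the claim follows from Lemmas~\ref{lem:curve} and \ref{lem:J}.a) on letting $\Lambda'\to\infty$.

In case b), let $P\coloneqq t\Phi_0(t/4)$ and $\Lambda'\coloneqq\max\{\Lambda,e^{1+\kappa}P^2\}\lesssim P^2$. Since $m(s)\ge4\log(s/P)$, we have $m(\eta)-\kappa\ge2\rho$ for $\eta\ge\Lambda'$. For these $\eta$, the resolvent equation gives $\|R(-\rho+i\eta)x\|\le2\|R(i\eta)x\|$, and \eqref{Pl} applies. The interval $[\Lambda,2\Lambda']$ is covered by
\[
1+\log^*(2\Lambda')-\log^*\Lambda\lesssim L(t)
\]
intervals of the form $[a,2^a]$ with $a\ge\Lambda$. Hence Lemmas~\ref{lem:curve} and \ref{lem:J}.b) prove \eqref{square}.

The adjoint semigroup satisfies the same hypotheses, and $\Gamma$ is symmetric about the real axis. So \eqref{square} also holds with $R(z)^*$ in place of $R(z)$.

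Let $x\in D(B^3)$ and $y\in X$. By \eqref{smooth} and \eqref{HR}, we may move the path in \eqref{inv} to $\Gamma$. This gives
\[
\langle BS(1)x,y\rangle=\frac1{2\pi i}\int_\Gamma e^z\big(z\langle R(z)x,R(z)^*y\rangle-\langle R(z)x,y\rangle\big)\,dz.
\]
We have $|ze^z|\lesssim\Lambda$ on $\Gamma$ and $\int_\Gamma|e^z|^2\,|dz|\lesssim\Lambda$. By \eqref{square} and the Cauchy--Schwarz inequality, $|\langle BS(1)x,y\rangle|\lesssim L\Lambda\|x\|\,\|y\|$. This is \eqref{goal} with $L\Lambda$ in place of $\Lambda$.
\end{proof}

\section{Necessity of the correction factor}\label{sec:N}
In this section, we show that the factor $L(t)$ in Theorem~\ref{thm:H}.b) cannot be replaced by a smaller power. In particular, \eqref{Hintro} fails for some bounded Hilbert space semigroups.

\begin{theorem}\label{thm:N}
Let $0<\alpha<1$. There exist a non-decreasing continuous function $M\colon[1,\infty)\to(0,\infty)$ with $\log s=o(M(s))$ and $M(s)=O((\log s)^2)$, a bounded $C_0$-semigroup on a Hilbert space satisfying \eqref{R}, and a sequence $t_n\downarrow0$ such that
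\[
L(t_n)\to\infty\qquad\text{and}\qquad\|AT(t_n)\|\gtrsim L(t_n)^\alpha\,\Phi_0(t_n).
\]
\end{theorem}

\begin{proof}
In Step~1, we choose $M$ so that the supremum defining $\Phi_0(t_n)$ is attained at $n$ widely separated points. In Step~2, we attach a block to each point. In Step~3, we join the blocks by means of conditional bases, and in Step~4 we estimate $\|AT(t_n)\|$.

Step~1. Let $n_0$ be a large integer. For $n\ge n_0$, put $t_n\coloneqq4^{-n}$, $\Lambda_n\coloneqq E_{n^2}$, and $\mathcal J_n\coloneqq\{n^2+1,\dots,n^2+n\}$. The index $j$ will range over the union of the sets $\mathcal J_n$. Define
\[
M(s)\coloneqq\max\Big\{1,\ \sup_{n\ge n_0}4^n\log(s/\Lambda_n)\Big\},\qquad s\ge1.
\]
Then $M$ is continuous and non-decreasing, and $\log s=o(M(s))$. Since $\log\Lambda_n\ge4^n$, we have $M(s)\le\max\{1,(\log s)^2\}$.

For $j\in\mathcal J_n$, let $\tau_j\coloneqq\log(2E_j/\Lambda_n)$ and $r_j\coloneqq4^n\tau_j$. Note that $\tau_j$ is a positive integer multiple of $\log2$. From $\Lambda_n^2\le E_j$ and $2E_j\le\Lambda_{n+1}$, we obtain
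\[
M(2E_j)=r_j\ge E_{j-1}.
\]
We have $se^{-t_nM(s)}\le\Lambda_n$ for all $s$, with equality at $s=2E_j$. Therefore
\begin{equation}\label{Ln}
\Phi_0(t_n)=\Lambda_n\qquad\text{and}\qquad L(t_n)=1+(n+1)^2-n^2=2n+2.
\end{equation}

Step~2. Let $q\coloneqq24\pi/\log2$ and $Y\coloneqq L^2(-q,q)$. Let $H$ be multiplication by $i\xi$, and let $f(\xi)\coloneqq q^{-1}\sqrt{q-|\xi|}$. Then $\|f\|=1$, and
\[
\varphi(\tau)\coloneqq\langle e^{\tau H}f,f\rangle=\left(\frac{\sin(q\tau/2)}{q\tau/2}\right)^2
\]
satisfies $\varphi(\tau_j)=0$ and $\int_{\mathbb R}\varphi=2\pi/q<1/12$. Thus $g_j\coloneqq e^{-\tau_jH}f$ is a unit vector orthogonal to $f$. Let $P_j$ be the orthogonal projection onto the span of $f$ and $g_j$, and define
\[
A_j\coloneqq iE_j-1+r_j(H-P_j-1).
\]
If $n_0$ is large, then
\begin{equation}\label{Aj}
\|A_j-iE_j\|\le E_j/4\qquad\text{and}\qquad\|e^{tA_j}\|\le e^{-r_jt}.
\end{equation}

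The function $u(\tau)\coloneqq e^{\tau(H-P_j)}g_j$ satisfies $\|u(\tau)\|\le1$ and
\[
u(\tau)=e^{\tau H}g_j-\int_0^\tau e^{(\tau-\sigma)H}P_ju(\sigma)\,d\sigma.
\]
The four matrix entries of $P_je^{\tau H}P_j$ are translates of $\varphi$, so $\int_0^\infty\|P_je^{\tau H}P_j\|\,d\tau\le1/3$. Applying $P_j$ and integrating, we find that $I\coloneqq\int_0^{\tau_j}\|P_ju\|\,d\tau$ satisfies $I\le1/3+I/3$. Hence $\|u(\tau_j)-f\|\le I\le1/2$. For $j\in\mathcal J_n$, the number $\beta_j\coloneqq\langle A_je^{t_nA_j}g_j,f\rangle$ therefore satisfies
\begin{equation}\label{beta}
|\beta_j|\ge\left(\frac{E_j}2-\frac{E_j}4\right)e^{-1-\tau_j}=\frac{\Lambda_n}{8e}.
\end{equation}
We now multiply $g_j$ by a scalar of modulus one so that $\beta_j>0$. This changes neither $P_j$ nor $A_j$.

Next, let $y\in Y$ and $z\coloneqq(i\eta-A_j)y$. Write $z=(r_j+1)y+\zeta$. Then $\re\langle\zeta,y\rangle=r_j\|P_jy\|^2$, and so
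\begin{align*}
\|z\|^2&\ge(r_j+1)^2(\|y\|^2+\|P_jy\|^2)+\|\zeta\|^2,\\
\|P_jz\|^2&\le2(r_j+1)^2\|P_jy\|^2+2\|\zeta\|^2.
\end{align*}
Consequently,
\begin{equation}\label{slack}
(r_j+1)^2\big(\|y\|^2+\tfrac14\|P_jy\|^2\big)\le\|z\|^2-\tfrac14\|P_jz\|^2.
\end{equation}
This inequality allows us to change the norm on the range of $P_j$ without spoiling the resolvent bound.

Step~3. Let $d\theta$ denote normalized Lebesgue measure on $(-\pi,\pi)$. Put $\omega(\theta)\coloneqq\min\{1,|\theta/\delta|^\alpha\}$, where $\delta>0$ is so small that $\int\omega^{-1}\,d\theta\le5/4$. Let $X$ be the Hilbert space completion of the finitely supported sequences $w=(w_j)$ in $Y$ under
\begin{align*}
\|w\|_X^2\coloneqq\sum_j\|(1-P_j)w_j\|^2&+\int\Big|\sum_j\langle w_j,g_j\rangle e^{ij\theta}\Big|^2\omega\,d\theta\\
&+\int\Big|\sum_j\langle w_j,f\rangle e^{ij\theta}\Big|^2\omega^{-1}\,d\theta.
\end{align*}
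By the Cauchy--Schwarz inequality, $\|w\|_X^2\ge\|w_j\|^2-\frac14\|P_jw_j\|^2$ for every $j$. If $w$ is supported at the single index $j$, then $\|w\|_X^2\le\|w_j\|^2+\frac14\|P_jw_j\|^2$.

For an operator $F$ on $Y$, let $F^{(j)}$ be the operator on $X$ that applies $F$ to the $j$th entry and annihilates the others. The two preceding inequalities and \eqref{slack} give
\begin{equation}\label{lift}
\|F^{(j)}\|\le2\|F\|\qquad\text{and}\qquad\|R(i\eta,A_j)^{(j)}\|\le\frac1{r_j+1}.
\end{equation}
The partial sum operators of Fourier series are uniformly bounded on $L^2(|\theta|^{\pm\alpha}d\theta)$; see \cite{Babenko,HMW}. Hence the projections $\Pi_k$ onto the entries with $j\le k$ are uniformly bounded on $X$.

Let $T(t)$ be the diagonal operator $(e^{tA_j})_j$. For $0<t\le1$, choose $k$ with $E_k\le1/t<E_{k+1}$. By \eqref{Aj} and \eqref{lift},
\[
\|T(t)-\Pi_k\|\lesssim\sum_{j\le k}tE_j+1+\sum_{j\ge k+2}e^{-tE_{j-1}}\lesssim1.
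\]
For $t\ge1$, we have $\|T(t)\|\le2\sum_je^{-r_j}$. Thus $(T(t))_{t\ge0}$ is a bounded $C_0$-semigroup.

Let $|\eta|\ge1$ and $\mu\coloneqq M(|\eta|)$. At most one $j$ satisfies $E_j/2\le\eta\le2E_j$, and for this $j$ we have $r_j\ge\mu$. For all other $j$, \eqref{Aj} gives
\[
\|R(i\eta,A_j)\|\le\frac4{\max\{|\eta|,E_j\}}\le\frac4{\sqrt{|\eta|E_j}}.
\]
Since $\mu(\mu+1)\le C\sqrt{|\eta|}$ with an absolute constant $C$, it follows from \eqref{lift} that
\[
\sum_j\|R(i\eta,A_j)^{(j)}\|\le\frac1{\mu+1}+\frac8{\sqrt{|\eta|}}\sum_jE_j^{-1/2}\le\frac1\mu
\]
if $n_0$ is large. Hence \eqref{R} holds with $b=1$.

Step~4. Let $w_j\coloneqq g_j$ for $j\in\mathcal J_n$, and $w_j\coloneqq0$ otherwise. Then
\[
\|w\|_X^2\lesssim\int\min\{n,|\theta|^{-1}\}^2|\theta|^\alpha\,d\theta\lesssim n^{1-\alpha}.
\]
Since $\mathcal J_n$ consists of $n$ consecutive integers and $\beta_j>0$, we have
\[
\Big|\sum_{j\in\mathcal J_n}\beta_je^{ij\theta}\Big|\ge\frac12\sum_{j\in\mathcal J_n}\beta_j\qquad\text{for $|\theta|\le1/n$}.
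\]
By \eqref{beta},
\[
\|AT(t_n)w\|_X^2\gtrsim(n\Lambda_n)^2\int_{|\theta|\le1/n}|\theta|^{-\alpha}\,d\theta\gtrsim n^{1+\alpha}\Lambda_n^2.
\]
Thus $\|AT(t_n)\|\gtrsim n^\alpha\Lambda_n$, and \eqref{Ln} completes the proof.
\end{proof}

\end{document}
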